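\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{model*}{Model}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\rmin}{\varrho_{\min}}

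\title{A Short Proof that Policy Gradient Methods\\ Solve Zero-Sum Convex Markov Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{KVGP} showed that two independent policy gradient methods, one nested and one alternating, reach an $\epsilon$-approximate Nash equilibrium of a two-player zero-sum convex Markov game with polynomially many iterations and samples. We give a short, self-contained proof of this theorem.

The proof uses one operation, mixing two occupancy measures, in two ways. Mixing bounds the progress of a projected gradient step. It also bounds how much one player's regret can grow when the other player moves. Adding the two bounds gives a descent inequality that covers both methods, for concave and for strongly concave utilities. No Polyak--\L ojasiewicz theory, best-response continuity, Danskin theorem or Moreau envelope is needed. The iteration bounds also improve, from $\epsilon^{-11/2}$ and $\epsilon^{-6}$ to $\epsilon^{-3}\log(1/\epsilon)$.
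\end{abstract}

\section{Introduction}

In a Markov game \citep{Shapley}, an agent's payoff is linear in its occupancy measure, the discounted frequency of its visits to state-action pairs. Convex Markov games (cMGs), introduced by \citet{Gemp}, allow a concave payoff. They can express goals such as exploration, imitation and fairness, but they have no Bellman equation. Policy gradient methods remain available, although the payoff is in general nonconcave in the policy.

For two-player zero-sum cMGs, \citet{KVGP} proved that these methods find an equilibrium once one player is regularized. Their proof is long. It goes from hidden strong convexity to a Kurdyka--\L ojasiewicz inequality, then along subgradient curves to an error bound, and then to the proximal Polyak--\L ojasiewicz (pPL) condition. Next it shows that best responses are Lipschitz and uses Danskin's theorem to get a smooth max function. Finally, it analyzes each of two algorithms in each of two regimes. This leads us to ask:
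\begin{equation}\label{question}
\textit{Does convergence follow directly from convexity in the occupancy measure?}\tag{$\star$}
\end{equation}
We show that it does.

\subsection{Technical Overview}

Let $f(x,y)$ be the regularized payoff, minimized by $x$ and maximized by $y$. Let $W(x,y)=\max_{y'}f(x,y')-f(x,y)$ be the maximizer's regret.
\begin{itemize}
\item Against a fixed opponent, a player's occupancy measures form a convex set. So any two policies are joined by a path, which we call a \emph{chord}, along which the payoff satisfies Jensen's inequality.
\item A projected gradient step is at least as good, up to noise, as a short move along the chord to a best response. It therefore removes a fixed fraction of the player's regret. For the minimizer, it also gains a multiple of $\norm{x_{t+1}-x_t}^2$ (Lemma~\ref{lem:step}).
\item No point on a chord beats the maximum. This implies that a move of $x$ increases $W$ by at most a small fraction of $W$ plus a multiple of $\norm{x_{t+1}-x_t}^2$ (Lemma~\ref{lem:stable}).
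\item The minimizer's step-size is chosen so that the two squared terms cancel. Then, up to error terms, $f+2W$ falls in each round by a multiple of the duality gap (Theorem~\ref{thm:minmax}).
\end{itemize}

\subsection{Our Contributions}

We give a new proof of the following result, for the same algorithms and the same feedback.

\begin{theorem*}[Main theorem of \citealp{KVGP}]
In every two-player zero-sum cMG and for every $\epsilon>0$, the decentralized methods \textnormal{\texttt{Nest-PG}} and \textnormal{\texttt{Alt-PGDA}} (Algorithms~\ref{alg:nest} and~\ref{alg:alt}) compute an $\epsilon$-approximate Nash equilibrium using
\[
\mathsf{poly}\Bigl(\frac1\epsilon,\ |\cS|,\ |\cA|+|\cB|,\ \frac1{1-\gamma}\Bigr)
\]
iterations and samples.
\end{theorem*}

As in the formal statements of that paper, the guarantee is in expectation. The polynomial also depends on the inverse of the smallest initial-state probability and on the Lipschitz and smoothness constants of the utilities. We recover all four of its quantitative versions, Theorems 4.3--4.6 there.
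\begin{itemize}
\item For concave utilities, both methods need $O(\epsilon^{-3}\log(1/\epsilon))$ gradient steps (Theorem~\ref{thm:concave}). The earlier bounds are $O(\epsilon^{-11/2})$ for \texttt{Nest-PG} and $O(\epsilon^{-6})$ for \texttt{Alt-PGDA}.
\item For strongly concave utilities, both need $O(\log(1/\epsilon))$ steps, and the guarantee holds for the last iterate (Theorem~\ref{thm:strong}).
\end{itemize}
We do not reprove that paper's results on general pPL objectives, since the main theorem does not need them.

\paragraph{Key ingredients and their sources.}
The algorithms and the regularizer are those of \citet{KVGP}. Comparing a gradient step with a point on a chord is the method of \citet{Zhang20} and \citet{FHH} for a single agent, and goes back to \citet{NP}. The potential $f+2W$ belongs to the family used by \citet{YKH,YOLH} and by \citet{KVGP}. Our contribution is to control this potential with chords alone, through Lemma~\ref{lem:stable}, and to treat all four cases at once. Every lemma we use is proved here.

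\section{Preliminaries}

\paragraph{Notation.}
Norms are Euclidean for vectors and operator norms for derivatives. We write $\Delta(\mathcal M)$ for the simplex on $\mathcal M$ and $\Pi_Z$ for projection onto $Z$. A function is $\ell$-smooth if its gradient is $\ell$-Lipschitz. Gradients with respect to policies are taken in the affine hull of the policy set. A projected step ignores the component of an estimate normal to that hull, and discarding this component only reduces the error.

\subsection{Convex Markov Games}

There are finite sets $\cS$ of states and $\cA,\cB$ of actions, a transition kernel $P(s'|s,a,b)$, an initial distribution $\varrho$, and a discount factor $\gamma\in[0,1)$. The minimizer plays a stationary policy $x\in\cX=\Delta(\cA)^{\cS}$ and the maximizer plays $y\in\cY=\Delta(\cB)^{\cS}$. Let $\lambda_1^{(k)}$ and $\lambda_2^{(k)}$ be the laws of $(s_k,a_k)$ and $(s_k,b_k)$. The occupancy measures are
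\[
\lambda_i(x,y)=(1-\gamma)\sum_{k\ge0}\gamma^k\lambda_i^{(k)},\qquad i=1,2.
\]

\begin{definition}[Zero-sum cMG]\label{def:cmg}
The payoff to the maximizer has the form
\[
U(x,y)=F_1(\lambda_1(x,y);y)=F_2(\lambda_2(x,y);x),
\]
with $F_1$ defined on $\Delta(\cS\times\cA)\times\cY$ and $F_2$ on $\Delta(\cS\times\cB)\times\cX$. For each $y$, the function $F_1(\cdot;y)$ is convex on the occupancy measures attainable against $y$. Likewise, each $F_2(\cdot;x)$ is concave. The utilities are \emph{strongly concave} with moduli $\mu_x,\mu_y>0$ if these functions are $\mu_x$-strongly convex and $\mu_y$-strongly concave.
\end{definition}

\begin{assumption}\label{ass}
We have $\rmin:=\min_s\varrho(s)>0$. For some $L\ge1$, the gradients of $F_1$ and $F_2$ are bounded by $L$ and are $L$-Lipschitz.
\end{assumption}

Assumption~\ref{ass} is in force throughout. \citet{KVGP} write $U=F(\lambda_1,\lambda_2)$ with $F$ Lipschitz and smooth. Since $\lambda_2(s,b)=y(b|s)\sum_a\lambda_1(s,a)$ is bilinear in $(\lambda_1,y)$, and symmetrically for $\lambda_1$, such a payoff has the form above. The constant $L$ is then polynomial in $|\cA|+|\cB|$ and the constants of $F$. The convexity in Definition~\ref{def:cmg} is the property stated in their Claim 2.3.

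\begin{definition}[$\epsilon$-NE]
Let $\Gap(x,y)=\max_{y'\in\cY}U(x,y')-\min_{x'\in\cX}U(x',y)$. A pair is an $\epsilon$-approximate Nash equilibrium if neither player gains more than $\epsilon$ by deviating. The two gains sum to $\Gap(x,y)$, so it suffices to bound the gap.
\end{definition}

For exploration, the players use the $\zeta$-greedy policies
\[
\cX_\zeta=\{x\in\cX:\ x(a|s)\ge\zeta/|\cA|\ \text{for all }s,a\},
\]
and $\cY_\zeta$ is defined likewise. A projected step on $\cX_\zeta$ is the same as a projected step on the parameter $\tilde x\in\cX$ of $x=(1-\zeta)\tilde x+\zeta\mathbf 1/|\cA|$, with the step-size divided by $(1-\zeta)^2$. We fix the constants
\[
n=|\cA|+|\cB|,\qquad \Lambda=\frac{\sqrt n}{1-\gamma},\qquad C=\frac{2\Lambda}{\rmin},\qquad \ell=7L\Lambda^2 .
\]
The next two lemmata are routine and are proved in Appendix~\ref{app:occ}.

\begin{lemma}[Occupancy measures]\label{lem:occ}
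\leavevmode
\begin{enumerate}
\item[(i)] On $\cX\times\cY$ we have $\norm{D\lambda_i}\le\Lambda$ and $\norm{D^2\lambda_i}\le2\Lambda^2$.
\item[(ii)] For all $x,x',y$ we have $\norm{x-x'}\le C\norm{\lambda_1(x,y)-\lambda_1(x',y)}$.
\item[(iii)] For $x,x'\in\cX_\zeta$, $y\in\cY$ and $p\in[0,1]$, there is $x_p\in\cX_\zeta$ with
\[
\lambda_i(x_p,y)=(1-p)\lambda_i(x,y)+p\lambda_i(x',y),\qquad i=1,2.
\]
\end{enumerate}
Parts (ii) and (iii) also hold with the players exchanged.
\end{lemma}

For $\mu\in[0,1]$, the regularized payoff is $U^\mu(x,y)=U(x,y)-\frac\mu2\norm{\lambda_2(x,y)}^2$.

\begin{lemma}[Regularized payoff]\label{lem:reg}
The function $U^\mu$ is $\ell$-smooth, and $\norm{\nabla U^\mu-\nabla U}\le\mu\Lambda$. On $\cX_\zeta\times\cY_\zeta$, its duality gap $G(x,y)=\max_{y'\in\cY_\zeta}U^\mu(x,y')-\min_{x'\in\cX_\zeta}U^\mu(x',y)$ satisfies
\[
G\le4L\qquad\text{and}\qquad \Gap\le G+\mu/2+4L\Lambda\sqrt{|\cS|}\,\zeta .
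\]
\end{lemma}

\subsection{Policy Gradient Estimators}

As in \citet{KVGP}, each player sees only the states and its own actions, and can query the gradient of its own utility in the occupancy variable. Thus the minimizer can evaluate $q(u)=\nabla_uF_1(u;y)$ and the maximizer can evaluate $q(u)=\nabla_uF_2(u;x)-\mu u$. Both use REINFORCE \citep{Williams,Zhang21} with $q$ as a pseudo-reward.

\begin{definition}[Gradient estimator]
Sample $M\ge2$ independent trajectories of length $H=\lceil\ln M/(1-\gamma)\rceil$. Along a trajectory, let $\mathbf e_k$ be the indicator vector of $(s_k,a_k)$ and let $\psi_k=\sum_{j\le k}\nabla_x\log x(a_j|s_j)$. Let $\hat\lambda$ and $\hat J$ be the batch averages of
\[
\frac{1-\gamma}{1-\gamma^H}\sum_{k<H}\gamma^k\mathbf e_k
\qquad\text{and}\qquad
(1-\gamma)\sum_{k<H}\gamma^k\mathbf e_k\psi_k^\top .
\]
The minimizer's estimate is $\hat\nabla_xU=\hat J^\top q(\hat\lambda)$. The maximizer forms $\hat\nabla_yU^\mu$ in the same way from its own actions and its own $q$.
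\end{definition}

\begin{lemma}[Estimation error; proved in Appendix~\ref{app:est}]\label{lem:est}
Let $\sigma^2=104\,nL^2\Lambda^2/\zeta$. On $\cX_\zeta\times\cY_\zeta$,
\[
\E\norm{\hat\nabla_xU-\nabla_xU}^2\le\sigma^2/M
\qquad\text{and}\qquad
\E\norm{\hat\nabla_yU^\mu-\nabla_yU^\mu}^2\le\sigma^2/M .
\]
\end{lemma}

\subsection{Optimization Theory}

We need one consequence of hidden strong convexity. We state it with an additive slack $\eta$, so that it also covers the merely convex case.

\begin{definition}[Chord condition]
Let $m>0$ and $\eta\ge0$. A function $h:Z\to\R$ satisfies the \emph{$(m,\eta)$-chord condition} if for all $z,z'\in Z$ there are a number $r\ge\norm{z-z'}$ and points $z_p\in Z$, $p\in[0,1]$, such that
\begin{equation}\label{eq:chord}
\norm{z_p-z}\le pr,\qquad
h(z_p)\le(1-p)h(z)+p\,h(z')-\frac m2\,p(1-p)r^2+p\eta .
\end{equation}
\end{definition}

\begin{claim}\label{claim:chord}
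The following hold on $\cX_\zeta\times\cY_\zeta$.
\begin{enumerate}
\item[(i)] For any $\mu\in(0,1]$ and $\nu>0$, the function $-U^\mu(x,\cdot)$ satisfies the $(\mu/C^2,0)$-chord condition, and $U^\mu(\cdot,y)$ satisfies the $(\nu/C^2,\nu+\mu)$-chord condition.
\item[(ii)] If the utilities are strongly concave, then $U(\cdot,y)$ satisfies the $(\mu_x/C^2,0)$-chord condition, and $-U(x,\cdot)$ satisfies the $(\mu_y/C^2,0)$-chord condition.
\end{enumerate}
\end{claim}

\begin{proof}
Given two policies $z,z'$ of player $i$, let $\lambda_j,\lambda_j'$ $(j=1,2)$ be the occupancy measures they induce against the fixed opponent. Take $z_p$ from Lemma~\ref{lem:occ}(iii) and put $r=C\norm{\lambda_i-\lambda_i'}$. Lemma~\ref{lem:occ}(ii) gives $\norm{z-z'}\le r$ and $\norm{z_p-z}\le pr$. Strong convexity in $\lambda_i$ now gives (ii) and the first half of (i).

For the second half, convexity of $F_1$ gives
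\[
U^\mu(x_p,y)\le(1-p)U^\mu(x,y)+p\,U^\mu(x',y)+\frac\mu2\,p(1-p)\norm{\lambda_2-\lambda_2'}^2 .
\]
Two probability vectors are at squared distance at most $2$. So the last term is at most $p\mu$, and also $\frac{\nu}{2C^2}p(1-p)r^2\le p\nu$. These two bounds give \eqref{eq:chord}.
\end{proof}

\section{Min-Max Optimization Along Chords}

In this section $X,Y,Z$ are compact convex sets and $f:X\times Y\to\R$ is $\ell$-smooth. Define
\[
\Phi(x)=\max_{y'}f(x,y'),\qquad W(x,y)=\Phi(x)-f(x,y),\qquad R(x,y)=f(x,y)-\min_{x'}f(x',y).
\]
The regrets $W$ and $R$ are nonnegative, and $G=R+W$ is the duality gap.

\subsection{Two Inequalities}

\begin{lemma}[One gradient step]\label{lem:step}
Let $h:Z\to\R$ be $\ell$-smooth and satisfy the $(m,\eta)$-chord condition with $m\le\ell$. Let $0<\tau\le1/(4\ell)$ and $\theta=\tau m/4$. For any $z\in Z$ and any vector $g$, the point $z^+=\Pi_Z(z-\tau g)$ satisfies
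\[
h(z^+)+\frac{\norm{z^+-z}^2}{8\tau}\le h(z)-\theta\bigl(h(z)-\min h-\eta\bigr)+2\tau\norm{g-\nabla h(z)}^2 .
\]
\end{lemma}

\begin{proof}
Put $\delta=\norm{g-\nabla h(z)}$. By smoothness and Young's inequality, every $v\in Z$ satisfies
\[
\bigl|h(v)-h(z)-\ip g{v-z}\bigr|\le\frac\ell2\norm{v-z}^2+\delta\norm{v-z}\le\frac3{8\tau}\norm{v-z}^2+\tau\delta^2 .
\]
The point $z^+$ minimizes $\ip g{v-z}+\frac1{2\tau}\norm{v-z}^2$ over $v\in Z$. Applying the bound above at $z^+$ and at $v$ gives
\[
h(z^+)+\frac{\norm{z^+-z}^2}{8\tau}\le h(v)+\frac{\norm{v-z}^2}{\tau}+2\tau\delta^2 .
\]
Take $v=z_\theta$ on the chord from $z$ to a minimizer of $h$, and apply \eqref{eq:chord}. The coefficient of $r^2$ is $\theta\bigl(\frac m4-\frac m2(1-\theta)\bigr)$, which is nonpositive because $\theta\le\frac12$.
\end{proof}

\begin{lemma}[Stability of regret]\label{lem:stable}
Suppose $-f(x,\cdot)$ satisfies the $(m,0)$-chord condition. Then for all $x'\in X$, $y\in Y$ and $p\in(0,1)$,
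\[
W(x',y)\le\frac{W(x,y)}p+\frac{\ell^2\norm{x'-x}^2}{2m(1-p)} .
\]
\end{lemma}

\begin{proof}
Fix $y'\in Y$ and take the chord from $y$ to $y'$ for $-f(x,\cdot)$. Since $f(x,y_p)\le\Phi(x)$, inequality \eqref{eq:chord} rearranges to
\[
f(x,y')-f(x,y)\le\frac{W(x,y)}p-\frac m2(1-p)\norm{y'-y}^2 .
\]
The function $f(x',\cdot)-f(x,\cdot)$ has gradient of norm at most $\ell\norm{x'-x}$. Hence
\[
f(x',y')-f(x',y)\le\frac{W(x,y)}p+\ell\norm{x'-x}\norm{y'-y}-\frac m2(1-p)\norm{y'-y}^2 .
\]
Bound the right side by its maximum over the scalar $\norm{y'-y}$, then maximize the left side over $y'$.
\end{proof}

\subsection{Nested and Alternating Gradient Iterations}

\begin{model*}[Inexact stochastic oracle]
Conditionally on the past, each estimate $\hat g_x$ of $\nabla_xf$ has mean squared error at most $\delta_x^2$, and each estimate $\hat g_y$ of $\nabla_yf$ has mean squared error at most $\delta_y^2$. The estimates may be biased.
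\end{model*}

Fix an integer $N\ge1$. A round consists of one descent step followed by $N$ ascent steps:
\begin{equation}\label{eq:gda}
\begin{cases}
x_{t+1}=\Pi_X\bigl(x_t-\tau_x\,\hat g_x(x_t,y_t)\bigr),\\[2pt]
y_{t+1}=\text{the result of $N$ steps } y\gets\Pi_Y\bigl(y+\tau_y\,\hat g_y(x_{t+1},y)\bigr)\text{ from }y_t .
\end{cases}\tag{$\mathtt{GDA}_N$}
\end{equation}
The case $N=1$ is alternating descent-ascent, and larger $N$ gives the nested method.

\begin{theorem}[Proved in Appendix~\ref{app:minmax}]\label{thm:minmax}
Suppose that every $f(\cdot,y)$ satisfies the $(m_x,\eta)$-chord condition, that every $-f(x,\cdot)$ satisfies the $(m_y,0)$-chord condition, that $m_x,m_y\le\ell$, and that $G\le G_{\max}$ on $X\times Y$. Set
\[
\tau_y=\frac1{4\ell},\qquad
\beta=1-\Bigl(1-\frac{m_y}{16\ell}\Bigr)^{N},\qquad
\tau_x=\frac{\beta m_y}{32\ell^2},\qquad
\theta=\frac{\tau_xm_x}4 .
\]
Let $\cE>0$ and $T$ satisfy
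\begin{equation}\label{eq:error}
\cE\ge\eta+\frac{8\delta_x^2}{m_x}+\frac{2^{10}\ell^2\delta_y^2}{m_xm_y^2},
\qquad
T=\Bigl\lceil\frac2\theta\ln\Bigl(e+\frac{2G_{\max}}{\cE}\Bigr)\Bigr\rceil .
\end{equation}
Then, from any starting point, the iterates of \eqref{eq:gda} satisfy
\[
\frac1T\sum_{t=T}^{2T-1}\E\,G(x_t,y_t)\le3\cE
\qquad\text{and}\qquad
\E\,G(x_T,y_T)\le\frac{4\cE}\theta .
\]
If $N\le\ell/m_y$, the $2T$ rounds take $O\bigl(\frac{\ell^3}{m_xm_y^2}\ln(e+G_{\max}/\cE)\bigr)$ gradient steps in total.
\end{theorem}

\section{Main Results -- Convex Markov Games}

\subsection{Nested and Alternating Policy Gradient}

In both algorithms the minimizer uses batches of size $M_x$ and the maximizer uses batches of size $M_y$. The players agree on the parameters and on the index $t^\star$ before play begins, and they never exchange policies.

\begin{algorithm}[htb]
\caption{\texttt{Nest-PG} \citep{KVGP}}\label{alg:nest}
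\begin{algorithmic}
\STATE Start from any $(x_0,y_0)\in\cX_\zeta\times\cY_\zeta$.
\FOR{$t=1,\dots,2T$}
\STATE Obtain $y_t$ from $y_{t-1}$ by $N$ steps $y\gets\Pi_{\cY_\zeta}\bigl(y+\tau_y\hat\nabla_yU^\mu(x_{t-1},y)\bigr)$.
\STATE $x_t\gets\Pi_{\cX_\zeta}\bigl(x_{t-1}-\tau_x\hat\nabla_xU(x_{t-1},y_t)\bigr)$
\ENDFOR
\STATE Output $(x_{t^\star},y_{t^\star+1})$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[htb]
\caption{\texttt{Alt-PGDA} \citep{KVGP}}\label{alg:alt}
\begin{algorithmic}
\STATE Start from any $(x_0,y_0)\in\cX_\zeta\times\cY_\zeta$.
\FOR{$t=1,\dots,2T$}
\STATE $x_t\gets\Pi_{\cX_\zeta}\bigl(x_{t-1}-\tau_x\hat\nabla_xU(x_{t-1},y_{t-1})\bigr)$
\STATE $y_t\gets\Pi_{\cY_\zeta}\bigl(y_{t-1}+\tau_y\hat\nabla_yU^\mu(x_t,y_{t-1})\bigr)$
\ENDFOR
\STATE Output $(x_{t^\star},y_{t^\star})$.
\end{algorithmic}
\end{algorithm}

\begin{remark}
The printed pseudocode of \texttt{Alt-PGDA} in \citet{KVGP} puts the superscript $\mu$ on the minimizer's line. We follow the text and analysis of that paper, where it is the maximizer who is regularized.
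\end{remark}

\subsection{Convergence Guarantees}

Both theorems are proved in Appendix~\ref{app:tuning}, where all parameters are given explicitly. Together they contain the theorem stated in the introduction. Step counts include inner-loop steps, and $\mathsf P$ denotes a fixed polynomial in $|\cS|$, $n$, $1/(1-\gamma)$, $1/\rmin$ and $L$.

\begin{theorem}[Concave utilities]\label{thm:concave}
Let $\epsilon\in(0,1]$ and let $t^\star$ be uniform on $\{T,\dots,2T-1\}$. For suitable parameters, the output of Algorithm~\ref{alg:alt}, and that of Algorithm~\ref{alg:nest} with any $1\le N\le\ell C^2/\mu$, satisfies $\E\Gap\le\epsilon$. The number of gradient steps is
\[
O\Bigl(\frac{L^3n^8}{(1-\gamma)^{16}\rmin^8}\cdot\frac1{\epsilon^3}\log\frac{2L}\epsilon\Bigr),
\]
and each step uses at most $\mathsf P/\epsilon^5$ trajectories of length $O(\log(\mathsf P/\epsilon)/(1-\gamma))$.
\end{theorem}

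\citet{KVGP} output the best iterate. Its gap is at most that of the random iterate, so the bound covers it too.

\begin{theorem}[Strongly concave utilities]\label{thm:strong}
Let $\epsilon\in(0,1]$ and let the utilities be strongly concave with moduli $\mu_x,\mu_y$, taken without loss of generality to be at most $1$. Take $\mu=0$ and stop at $t^\star=T$. For suitable parameters, the output of Algorithm~\ref{alg:alt}, and that of Algorithm~\ref{alg:nest} with any $1\le N\le\ell C^2/\mu_y$, satisfies $\E\Gap\le\epsilon$. The number of gradient steps is
\[
O\Bigl(K\log\frac K\epsilon\Bigr),\qquad K=\frac{L^3n^6}{(1-\gamma)^{12}\rmin^6\,\mu_x\mu_y^2},
\]
and each step uses $M\le\mathsf PK^2/\epsilon^2$ trajectories of length $O(\log M/(1-\gamma))$.
\end{theorem}

\section{Conclusion and Future Work}

Two inequalities about chords answer \eqref{question}. The proof never differentiates $\Phi$ and never follows the best response as the opponent moves. It uses only weak duality, so letting $\epsilon\to0$ and using compactness also proves that an exact equilibrium exists. We have not tried to optimize the sample complexity. The argument also leaves open whether the last iterate is an approximate equilibrium when the utilities are merely concave.

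\appendix

\section*{Roadmap of the Appendix}
Appendix~\ref{app:related} compares our argument with earlier ones. Appendix~\ref{app:minmax} proves Theorem~\ref{thm:minmax}. Appendix~\ref{app:cmg} proves Lemmata~\ref{lem:occ}--\ref{lem:est} and sets the parameters for Theorems~\ref{thm:concave} and~\ref{thm:strong}.

\section{Further Related Work}\label{app:related}

\subsection{Hidden Convex Optimization}
With $\eta=0$, inequality \eqref{eq:chord} is the basic tool of \citet{Zhang20} and \citet{FHH}, and Lemma~\ref{lem:step} is a variant of their one-step estimates. The facts in Lemma~\ref{lem:occ} are known up to constants \citep{Puterman,Zhang20,KYP}.

\subsection{Min-Max Optimization}
The usual analyses under strong concavity or a PL condition first show that $\Phi$ is smooth and then treat the minimizer's step as inexact descent on $\Phi$ \citep{Nouiehed,LJJ,BB,YKH,YOLH}. Lemma~\ref{lem:stable} replaces this step. It is close in spirit to the inexact oracles that \citet{DGN} obtain from approximate inner maximizers. For $N=1$, our ratio $\tau_y/\tau_x$ has the familiar order $(\ell/m_y)^2$, which \citet{Ha} shows to be necessary for nonconvex-PL problems.

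The alternating analysis of \citet{KVGP} uses a different stability estimate, stated in their Appendix B.2: their stationarity measure $\mathcal D$ is said to satisfy $|\mathcal D(x;y)-\mathcal D(x;y')|\le3\ell^2\norm{y-y'}^2$. This fails as stated. For $f=xy$ on $[-1,1]^2$, with $\ell$ and the parameter of $\mathcal D$ equal to $1$, one has $\mathcal D(0;y)=y^2$, and $y=1$, $y'=0.9$ violate the bound. Our proof does not use it.

\subsection{Markov Games and Convex Markov Games}
\citet{DFG} analyze unregularized two-timescale descent-ascent under two-sided gradient domination, using Moreau envelopes for both players. That guarantee covers only the slower player, so an equilibrium requires a second run with the roles exchanged. \citet{ZDR} study entropy-regularized descent-ascent in ordinary Markov games. \citet{BPV} prove gradient domination and existence of equilibria for an extension of cMGs, and give learning guarantees for potential games.

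\section{Min-Max Optimization Under the Chord Condition}\label{app:minmax}

\begin{proof}[Proof of Theorem~\ref{thm:minmax}]
Write $R_t,W_t,G_t$ for the values at $(x_t,y_t)$, and put $W_t'=W(x_{t+1},y_t)$. Note that $\beta\in(0,1)$, $\tau_x\le1/(4\ell)$, and $\theta=\beta m_xm_y/(128\ell^2)\le\beta/2$.

\medskip\noindent\textbf{The Lyapunov function.}
Let $\Phi^\star=\min_X\Phi$ and
\[
V_t=\Phi(x_t)-\Phi^\star+W_t=f(x_t,y_t)+2W_t-\Phi^\star .
\]
Since $\Phi^\star\ge\min_{x'}f(x',y_t)$, we have $0\le V_t\le2G_t$.

\medskip\noindent\textbf{The ascent steps.}
Apply Lemma~\ref{lem:step} to $-f(x_{t+1},\cdot)$ and put $\beta_1=m_y/(16\ell)$. Each step multiplies the expected regret by at most $1-\beta_1$ and adds at most $2\tau_y\delta_y^2=8\beta_1\delta_y^2/m_y$. After $N$ steps, $\E W_{t+1}\le(1-\beta)\E W_t'+8\beta\delta_y^2/m_y$. Since $\Phi(x_{t+1})=f(x_{t+1},y_t)+W_t'$, this gives
\begin{equation}\label{eq:a}
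\E V_{t+1}\le\E\bigl[f(x_{t+1},y_t)+(2-\beta)W_t'\bigr]-\Phi^\star+\frac{8\beta\delta_y^2}{m_y}.
\end{equation}

\noindent\textbf{The effect of the descent step on the maximizer.}
Apply Lemma~\ref{lem:stable} with $p=1-\beta/4$. Because $2-\beta\le(2-\beta/2)(1-\beta/4)$ and $4\ell^2/(\beta m_y)=1/(8\tau_x)$,
\begin{equation}\label{eq:b}
(2-\beta)W_t'\le\Bigl(2-\frac\beta2\Bigr)W_t+\frac{\norm{x_{t+1}-x_t}^2}{8\tau_x}.
\end{equation}

\noindent\textbf{The descent step.}
Apply Lemma~\ref{lem:step} to $f(\cdot,y_t)$. Because $2\tau_x=8\theta/m_x$,
\begin{equation}\label{eq:c}
\E\Bigl[f(x_{t+1},y_t)+\frac{\norm{x_{t+1}-x_t}^2}{8\tau_x}\Bigr]\le\E\bigl[f(x_t,y_t)-\theta R_t\bigr]+\theta\eta+\frac{8\theta\delta_x^2}{m_x}.
\end{equation}

\noindent\textbf{Summing up.}
Substitute \eqref{eq:b} and then \eqref{eq:c} into \eqref{eq:a}. Since $8\beta/m_y=2^{10}\ell^2\theta/(m_xm_y^2)$, the error terms total at most $\theta\cE$. Using $\theta\le\beta/2$, we obtain
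\begin{equation}\label{eq:main}
\E V_{t+1}\le\E V_t-\theta\,\E R_t-\frac\beta2\,\E W_t+\theta\cE\le\E V_t-\theta\,\E G_t+\theta\cE .
\end{equation}
As $G_t\ge V_t/2$, this implies $\E V_{t+1}\le(1-\theta/2)\E V_t+\theta\cE$. Therefore
\[
\E V_T\le2G_{\max}e^{-\theta T/2}+2\cE\le3\cE .
\]
Now sum \eqref{eq:main} over $T\le t<T+k$ and use $V_{T+k}\ge0$:
\[
\frac1k\sum_{t=T}^{T+k-1}\E G_t\le\cE+\frac{3\cE}{\theta k}.
\]
The choices $k=T\ge2/\theta$ and $k=1$ give the two claimed bounds.

Finally, if $N\le\ell/m_y$, then $\beta\ge1-e^{-N\beta_1}\ge N\beta_1/2$. Hence $1/\theta\le2^{12}\ell^3/(Nm_xm_y^2)$, which gives the stated bound on the $2T(N+1)$ steps.
\end{proof}

\section{Convex Markov Games}\label{app:cmg}

\subsection{Occupancy Measures and Utilities}\label{app:occ}

\begin{proof}[Proof of Lemma~\ref{lem:occ}]
(i) Each entry of $\lambda_i^{(k)}$ is a sum of path probabilities. A path probability has one factor $x(a_j|s_j)$ and one factor $y(b_j|s_j)$ for each $j\le k$. Differentiating in a direction $v=(v_x,v_y)$ replaces one of these factors by the matching entry of $v$.

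Sum absolute values over all paths, working backwards from time $k$. An unchanged factor contributes $1$. A replaced factor contributes at most $\max_s\norm{v_x(\cdot|s)}_1\le\sqrt{|\cA|}\,\norm{v_x}$ or, for the other player, $\sqrt{|\cB|}\,\norm{v_y}$. These two bounds add to at most $\sqrt n\,\norm v$. A second derivative replaces two factors. Hence
\begin{equation}\label{eq:path}
\norm{D\lambda_i^{(k)}}\le(k+1)\sqrt n,\qquad \norm{D^2\lambda_i^{(k)}}\le(k+1)^2n .
\end{equation}
Sum with weights $(1-\gamma)\gamma^k$, using $(1-\gamma)\sum_k\gamma^k(k+1)=1/(1-\gamma)$ and $(1-\gamma)\sum_k\gamma^k(k+1)^2\le2/(1-\gamma)^2$.

(ii) Let $u=\lambda_1(x,y)$ and $u'=\lambda_1(x',y)$, with state marginals $d$ and $d'$. Write $u_s$ and $x_s$ for the rows at state $s$. Then $u_s=d(s)x_s$ and $d(s)\ge(1-\gamma)\rmin$. Moreover,
\[
d(s)(x_s'-x_s)=(u_s'-u_s)-\bigl(d'(s)-d(s)\bigr)x_s' .
\]
The right side has norm at most $(1+\sqrt{|\cA|})\norm{u_s'-u_s}\le2\sqrt n\,\norm{u_s'-u_s}$. Divide by $d(s)$, square, and sum over $s$.

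(iii) Let $P_y(\cdot|s,a)=\sum_by(b|s)P(\cdot|s,a,b)$. Since $\gamma<1$, the marginal $d$ is the unique solution of the flow equation
\[
d=(1-\gamma)\varrho+\gamma\sum_{s,a}d(s)x(a|s)P_y(\cdot|s,a).
\]
Put $u_p=(1-p)u+pu'$ and $d_p=(1-p)d+pd'$, and define $x_p(a|s)=u_p(s,a)/d_p(s)$. At each state, $x_p$ is a convex combination of $x_s$ and $x_s'$, so $x_p\in\cX_\zeta$. Averaging the flow equations of $x$ and $x'$ shows that $d_p$ solves the flow equation of $x_p$. Thus $\lambda_1(x_p,y)=u_p$. Finally, $\lambda_2(x_p,y)(s,b)=d_p(s)y(b|s)$, which is the required mixture.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
The map $(x,y)\mapsto(\lambda_1(x,y),y)$ has first derivative bounded by $\sqrt2\Lambda$ and second derivative bounded by $2\Lambda^2$. By the chain rule, $U$ is $2L\Lambda$-Lipschitz and $4L\Lambda^2$-smooth. The regularizer has gradient $\mu(D\lambda_2)^\top\lambda_2$, which is bounded by $\mu\Lambda$ and is $3\mu\Lambda^2$-Lipschitz. Since $\mu\le1\le L$, the first two assertions follow.

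A unilateral deviation changes $U$ by at most $\sqrt2L$, and $0\le U-U^\mu\le\mu/2$. So $G\le2\sqrt2L+\frac12\le4L$. Every policy lies within distance $\zeta\sqrt{|\cS|}$ of a $\zeta$-greedy one. Restricting both players' deviations to $\zeta$-greedy policies therefore lowers the gap by at most $4L\Lambda\sqrt{|\cS|}\,\zeta$. Replacing $U$ by $U^\mu$ lowers it by at most $\mu/2$ more.
\end{proof}

\subsection{Stochastic Estimators}\label{app:est}

\begin{proof}[Proof of Lemma~\ref{lem:est}]
We use the minimizer's notation; the argument for the maximizer is identical. Let $J=D_x\lambda_1$, so that the target is $J^\top q(\lambda_1)$. For either player, $q$ is bounded by $2L$ and is $2L$-Lipschitz. Hence
\begin{equation}\label{eq:split}
\norm{\hat J^\top q(\hat\lambda)-J^\top q(\lambda_1)}\le2L\norm{\hat J-J}+2L\Lambda\norm{\hat\lambda-\lambda_1}.
\end{equation}
Put $c=(1-\gamma)H\ge\ln M$, and note that $\gamma^H\le e^{-c}$.

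The estimate $\hat\lambda$ is an average of $M$ independent probability vectors, so its variance is at most $1/M$. Also, $\lambda_1$ is a mixture of $\E\hat\lambda$, with weight $1-\gamma^H$, and another probability vector. So the bias is at most $\sqrt2\gamma^H\le\sqrt2/M$, and $\E\norm{\hat\lambda-\lambda_1}^2\le3/M$.

Differentiating the path probabilities gives $\E[\mathbf e_k\psi_k^\top]=D_x\lambda_1^{(k)}$. By \eqref{eq:path},
\[
\norm{\E\hat J-J}\le\sqrt n\,(1-\gamma)\sum_{k\ge H}\gamma^k(k+1)=\Lambda\gamma^H(1+c)\le2\Lambda e^{-c/2}\le\frac{2\Lambda}{\sqrt M}.
\]
Each score satisfies $\E\norm{\nabla_x\log x(a_j|s_j)}^2=\E\sum_a1/x(a|s_j)\le n^2/\zeta$. By Minkowski's inequality, the matrix from one trajectory has root-mean-square Frobenius norm at most
\[
(1-\gamma)\sum_k\gamma^k(k+1)\frac n{\sqrt\zeta}=\Lambda\sqrt{n/\zeta}.
\]
Therefore $\E\norm{\hat J-J}^2\le2n\Lambda^2/(\zeta M)+8\Lambda^2/M\le10n\Lambda^2/(\zeta M)$. Squaring \eqref{eq:split} gives a mean squared error of at most $8L^2(10+3)n\Lambda^2/(\zeta M)=\sigma^2/M$.
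\end{proof}

\subsection{Tuning the Parameters}\label{app:tuning}

We apply Theorem~\ref{thm:minmax} to $f=U^\mu$ on $\cX_\zeta\times\cY_\zeta$, with $G_{\max}=4L$ and with the step-sizes and $T$ given there. Algorithm~\ref{alg:alt} is \eqref{eq:gda} with $N=1$. In Algorithm~\ref{alg:nest}, the pairs $(x_t,y_{t+1})$ follow \eqref{eq:gda} from the starting point $(x_0,y_1)$. In both cases we use the batch sizes
\[
M_x=\Bigl\lceil\frac{16\sigma^2}{m_x\alpha}\Bigr\rceil,\qquad
M_y=\Bigl\lceil\frac{2^{10}\ell^2\sigma^2}{m_xm_y^2\alpha}\Bigr\rceil,
\]
with $\alpha$ chosen below. By Lemmata~\ref{lem:reg} and~\ref{lem:est}, we may take $\delta_x^2=2\mu^2\Lambda^2+2\sigma^2/M_x$ and $\delta_y^2=\sigma^2/M_y$. So the first condition in \eqref{eq:error} holds whenever
\begin{equation}\label{eq:budget}
\cE\ge\eta+\frac{16\mu^2\Lambda^2}{m_x}+2\alpha .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
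Set
\[
\alpha=\frac\epsilon{17},\qquad \mu=\frac\alpha{4\Lambda C},\qquad \zeta=\frac\alpha{4L\Lambda\sqrt{|\cS|}} .
\]
Claim~\ref{claim:chord}(i) with $\nu=\alpha$ gives $m_x=\alpha/C^2$, $m_y=\mu/C^2$ and $\eta=\alpha+\mu\le2\alpha$. Then $16\mu^2\Lambda^2/m_x=\alpha$, so $\cE=5\alpha$ satisfies \eqref{eq:budget}. Theorem~\ref{thm:minmax} gives $\E G\le15\alpha$ at the output, and Lemma~\ref{lem:reg} gives $\E\Gap\le15\alpha+\mu/2+\alpha\le\epsilon$.

The step count follows from $\ell^3/(m_xm_y^2)=O(L^3\Lambda^8C^8/\epsilon^3)$. Since $\sigma^2\le\mathsf P/\epsilon$, we have $M_x\le\mathsf P/\epsilon^3$ and $M_y\le\mathsf P/\epsilon^5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Here $\mu=0$, and Claim~\ref{claim:chord}(ii) gives $m_x=\mu_x/C^2$, $m_y=\mu_y/C^2$ and $\eta=0$. These values determine $\theta$. Set
\[
\alpha=\frac{\theta\epsilon}{16},\qquad \zeta=\frac\epsilon{8L\Lambda\sqrt{|\cS|}} .
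\]
Then $\cE=2\alpha$ satisfies \eqref{eq:budget}. Theorem~\ref{thm:minmax} gives $\E G\le4\cE/\theta=\epsilon/2$ at the output, and Lemma~\ref{lem:reg} gives $\E\Gap\le\epsilon$.

Finally, $\ell^3/(m_xm_y^2)=O(K)$ and $1/\theta=O(K)$. Together with $\sigma^2\le\mathsf P/\epsilon$, these give the stated step count and batch sizes.
\end{proof}

\end{document}
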